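# The Albanese property of the Picard stack of a curve over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth curve over any scheme, with a flat compactification, and let $P$ be its Picard stack with full level structure at the boundary. We prove that maps from $X$ to an algebraic commutative group stack are the same as homomorphisms from $P$. The target need only be locally of finite presentation and étale-locally quasi-separated. No flatness, reflexivity or extendability is assumed. This extends the theorems of Campbell–Hayash and Yamashiro, and corrects the Campbell–Hayash duality theorem in characteristic zero.

## 1. Introduction

### 1.1. Results

Let $S$ be any scheme. Let $\bar X\to S$ be proper, flat and finitely presented, with fibres of pure dimension one. Let $D\subset\bar X$ be a relative effective Cartier divisor, possibly empty, such that $X=\bar X\setminus D$ is smooth over $S$. The points of $D$ may collide, and the fibres of $\bar X$ may be reducible and singular along $D$.

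Let $P_n$ be the stack of line bundles on $\bar X$ trivialized on $nD$, and put $P=\varprojlim P_n$. By Beauville–Laszlo gluing, $P$ is the stack denoted $\operatorname{Pic}(X,\partial X)$ in [CH]. The Abel–Jacobi map is
$$\mathrm{AJ}:X\to P,\qquad x\mapsto(\mathcal O(x),1).$$

A *group stack* means a strictly commutative Picard stack on the big fppf site. We write $\mathcal G^\vee=\underline{\mathrm{Hom}}(\mathcal G,B\mathbb G_m)$, and call $\mathcal G$ *1-reflexive* if $\mathcal G\to\mathcal G^{\vee\vee}$ is an equivalence.

A *coefficient stack* is a group stack that is algebraic, locally of finite presentation over $S$, and covered by representable étale maps $\mathcal U\to\mathcal G$ from quasi-separated algebraic stacks. The last condition holds for all quasi-separated stacks and all Deligne–Mumford stacks. It also holds for $BG$ when $G$ is a group scheme locally of finite type over a field, by using $BG^0\to BG$.

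**Theorem A.** *For every coefficient stack $\mathcal G$, restriction along $\mathrm{AJ}$ is an equivalence*
$$\underline{\mathrm{Hom}}_S(P,\mathcal G)\xrightarrow{\ \sim\ }\underline{\mathrm{Map}}_S(X,\mathcal G).$$
*If $S$ is quasi-compact and quasi-separated, then also $\varinjlim_n\operatorname{Hom}(P_n,\mathcal G)\simeq\mathcal G(X)$.*

**Corollary B.**

1. *For every flat, finitely presented commutative group algebraic space $G$ over $S$, we have $\operatorname{Ext}^1(P,G)=H^1_{\rm fppf}(X,G)$.*
2. *We have $P^\vee\simeq\underline{\mathrm{Map}}_S(X,B\mathbb G_m)$, the stack of all line bundles on $X$.*
3. *The first equivalence of Theorem A also holds for every 1-reflexive group stack, algebraic or not.*

**Theorem C.** *Let $\bar X$ be a smooth, projective, geometrically connected curve over a field. Then $P$ and $\underline{\mathrm{Map}}(X,B\mathbb G_m)$ are 1-reflexive and dual to each other.*

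### 1.2. Previous results

The classical theory is due to Rosenlicht, Lang and Serre [Se]. The strongest later results known to us are the following.

* **Curves over a field.** Deligne sketched the theory for torsors under algebraic groups over an algebraically closed field [BE, Appendix]. Cais and Otabe [CO] treated finite group schemes. Yamashiro [Ya, Theorems 1.1 and 1.2] proved that $\varinjlim\operatorname{Hom}(P_n,BG)\simeq BG(X)$ over any field $k$, for $\bar X$ smooth and $G$ a commutative $k$-group scheme locally of finite type.
* **Families of maps from a curve over a field.** Campbell and Hayash [CH, Theorem 2.2.1 and Corollary 2.2.1.1] identify $P^\vee$ with the stack of *extendable* line bundles on $X$, those that extend to $\bar X$ locally on the base. They deduce an Albanese property for extendable maps into 1-reflexive group stacks.
* **Relative curves.** Deligne treated smooth projective curves with certain classes of coefficients [SGA4, XVIII 1.5]. For open curves, Contou-Carrère treated maps to smooth group schemes [CC], and Guignard treated rank one étale local systems [Gu]; see also Takeuchi [Ta]. For $X=\mathbb A^1$, Corollary B(2) concerns multiplicative line bundles on the big Witt scheme. These are studied in [BMV, §3], and we claim no novelty in that case.

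Theorem A is new in allowing an arbitrary base and general algebraic coefficients together. For example, it classifies torsors on open relative curves under every flat finitely presented commutative group scheme, including in mixed characteristic. It also covers non-flat and non-separated targets. Over a field it extends [Ya] from $BG$ to all coefficient stacks, and to families.

Corollary B removes the extendability condition of [CH], and this is necessary. Take $X=\mathbb A^1$ in characteristic zero. Then $P\cong\mathbb Z\times\prod_{i\ge1}\mathbb G_a$, so the sheaf $\pi_0(P^\vee)$ has $\underline{\mathrm{Ext}}^1(\mathbb G_a,\mathbb G_m)$ as a direct summand. This sheaf is nonzero, by an example of Gabber [RR, Theorem C]. But an extendable line bundle on $\mathbb A^1_T$ is trivial locally on $T$. So Theorem 2.2.1 of [CH], and its input Lemma 5.1.1, fail as stated in this case. Corollary B(2) and Theorem C give the corrected theorem. We use no result of [CH].

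### 1.3. Method and external inputs

We first extend a map $X\to\mathcal G$ to divisors, in the spirit of Deligne's trace [SGA4, XVII 6.3]. We then move two equivalent divisors into the boundary along parallel pencils. They approach each other so quickly that the difference of their images extends over $\mathbb P^1$, and is therefore trivial. A two-parameter version of the argument shows that the trivialization is canonical.

Measuring ramification by thin tubes around the diagonal is an idea of Abbes and Saito [AS]. Rülling and Saito related it to moduli for reciprocity sheaves [RS].

Besides standard foundations, Theorem A uses two results.

**(F)** [AHHR, Theorem 1.8]. If a ring map $B\to B'$ carries an ideal $J$ isomorphically onto an ideal of $B'$, then
$$\mathcal U(B)\simeq\mathcal U(B')\times_{\mathcal U(B'/J)}\mathcal U(B/J)$$
for every quasi-separated algebraic stack $\mathcal U$.

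**(W)** [HR, Theorem 1.3]. The Weil restriction along $\mathbb P^1_T\to T$ of a finitely presented algebraic space is an algebraic space locally of finite presentation over $T$.

## 2. Reductions

**Finite level.** Let $S$ be quasi-compact and quasi-separated. The map $P\to P_n$ is an epimorphism. Its kernel $U_n$ is the affine $S$-group scheme of units on the completion along $D$ that equal $1$ on $nD$. We have $\varprojlim U_n=S$.

A homomorphism $U_n\to\mathcal G$ consists of an object over $U_n$ and an isomorphism over $U_n^2$, subject to identities over $U_n^2$ and $U_n^3$. Since $\mathcal G$ is locally of finite presentation, $\varinjlim\operatorname{Hom}(U_n,\mathcal G)=0$. Hence
$$\operatorname{Hom}(P,\mathcal G)=\varinjlim\operatorname{Hom}(P_n,\mathcal G).\tag{1}$$

**Ample boundary.** The first assertion of Theorem A is étale local on $S$. Étale locally there are disjoint relative divisors $E_1,E_2\subset X$, finite over $S$, each meeting every irreducible component of every fibre. The divisors $D+E_1$, $D+E_2$ and $D+E_1+E_2$ are then relatively ample. Write $P^1,P^2,P^{12}$ for the corresponding stacks.

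We have $P^{12}=P^1\times_PP^2$, and $P^1\to P$ is an epimorphism. So $P^{12}\to P^1\times P^2\to P$ is an exact triangle, and
$$\operatorname{Hom}(P,\mathcal G)=\operatorname{Hom}(P^1,\mathcal G)\times_{\operatorname{Hom}(P^{12},\mathcal G)}\operatorname{Hom}(P^2,\mathcal G).$$
The Abel–Jacobi maps match this with Zariski descent for $X=(X\setminus E_1)\cup(X\setminus E_2)$. We may therefore assume that $D$ is ample.

**Standing assumptions for §§3–6.** Say that a section of a line bundle $L$ on $\bar X_T$ has *order $i$* if it is a section of $L(-iD)$ that generates this sheaf along $D_T$. After shrinking $S$ we may assume:

* $S=\operatorname{Spec}R$ and $D$ is ample.
* Some ample line bundle on $\bar X$ has a section $s_0$ of order $0$ and a section $z_0$ of order $1$.
* $D$ is cut out by a function $t$ on an affine open $U\supset D$.
* There are $b_1,\dots,b_e\in\mathcal O(U)$ giving an $R$-basis of $\mathcal O_D$.

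These assumptions persist under affine base change, so it suffices to prove Theorem A on $S$-points.

Let $\operatorname{Div}^+(T)$ be the cancellative monoid of relative effective Cartier divisors on $\bar X_T$ that are contained in $X_T$. Let $\operatorname{Div}$ be the fppf sheaf associated with its group completion. The geometric fibres of $\bar X$ are reduced, and each of their components meets $D$. So a section $s$ of order $0$ has $\operatorname{div}s\in\operatorname{Div}^+(T)$. For the same reason $H^0(\bar X_T,\mathcal O(-nD))=0$, so $P_n$ is a sheaf for $n\ge1$.

The map $\mathrm{cl}:\operatorname{Div}\to P_n$, $Z\mapsto(\mathcal O(Z),1)$, is an epimorphism. Indeed, over affine $T$, a trivialization on $nD$ lifts to a global section after twisting by a large multiple of $\operatorname{div}s_0$. The kernel $K_n$ of $\mathrm{cl}$ is the sheaf associated with the presheaf of differences
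$$\operatorname{div}s'-\operatorname{div}s,\tag{2}$$
where $s,s'$ are sections of order $0$ of the same line bundle that agree on $nD$.

By (1), it remains to show that both arrows below are equivalences:
$$\varinjlim\operatorname{Hom}(\operatorname{Div}/K_n,\mathcal G)\longrightarrow\operatorname{Hom}(\operatorname{Div},\mathcal G)\longrightarrow\operatorname{Hom}(\mathbb Z[X],\mathcal G)=\mathcal G(X).\tag{3}$$

## 3. Properties of coefficient stacks

By [SGA4, XVIII 1.4], we may present $\mathcal G$ by a complex of abelian sheaves $d:I\to F$ with $I$ injective. Then $\mathcal G(T)$ has objects $\xi\in F(T)$ and arrows $c:\xi\to\xi+dc$ for $c\in I(T)$. For an abelian sheaf $M$, the groupoid $\operatorname{Hom}(M,\mathcal G)$ is described in the same way by $\operatorname{Hom}(M,I)\to\operatorname{Hom}(M,F)$.

A *trivialization* of $\xi$ is an element $c$ with $dc=\xi$. The trivializations of $\xi$ form an algebraic space locally of finite presentation over $T$. In particular, $A=\ker d$ is a group algebraic space.

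**Lemma 3.1.** *Let $M_1\supset M_2\supset\cdots$ be abelian subsheaves of $M$. The functor $\varinjlim\operatorname{Hom}(M/M_n,\mathcal G)\to\operatorname{Hom}(M,\mathcal G)$ is an equivalence if the following hold.*

* **(E)** *For each homomorphism $\Phi:M\to F$ there are $n$ and a homomorphism $\tau:M_n\to I$ with $d\tau=\Phi|_{M_n}$.*
* **(U)** *If $\gamma:M\to I$ is a homomorphism and $d\gamma$ kills some $M_n$, then $\gamma$ kills some $M_{n'}$.*

*Proof.* The functor is faithful, and (U) says that it is full. In (E), extend $\tau$ to $M$ by injectivity. Then $\Phi$ is isomorphic to $\Phi-d\tau$, which kills $M_n$. ∎

**Lemma 3.2 (closed gluing).** *Let $T_1,\dots,T_r\subset T$ be closed subschemes such that $\mathcal O_T$ is the equalizer of $\prod\mathcal O_{T_i}\rightrightarrows\prod\mathcal O_{T_i\cap T_j}$. Let $\xi\in F(T)$. Trivializations of $\xi$ on the $T_i$ that agree on the intersections glue uniquely.*

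*Proof.* We may assume that $T$ is strictly henselian local and that all $T_i$ are nonempty. Let $W$ be the space of trivializations. The given sections pass through one point $w$ of the closed fibre of $W$. Sections through $w$ over $T$, $T_i$ or $T_i\cap T_j$ lift uniquely to a fixed pointed affine étale neighbourhood of $w$. For an affine target, the assertion is the hypothesis. ∎

**Lemma 3.3 (rigidity).**

(a) *$A(\mathbb P^1_T)=A(T)$.*

(b) *Let $\eta\in F(\mathbb P^1_T)$ have a trivialization $\iota$ along $\infty$. The set of points of $T$ over which $\eta$ is trivial on the geometric fibre is open. Over this open set, $\iota$ extends uniquely to a trivialization of $\eta$.*

*Proof.* We use proper base change for sheaves of sets [SGA4, XII 5.1]: if $T$ is strictly henselian, a section of an étale algebraic space over the closed fibre of $\mathbb P^1_T$ extends to $\mathbb P^1_T$.

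(a) Let $f:\mathbb P^1_T\to A$ satisfy $f(\infty)=0$. Suppose first that $T$ is the spectrum of an algebraically closed field. Lift $0$ to a point $u$ of a quasi-separated étale chart $\mathcal U$. Then $\operatorname{Aut}(u)$ is an open subgroup of $A_T$. It is quasi-separated and of finite type, hence a scheme [St, 08BH, 0B8F]. The map $f$ lands in it, and is zero by Chevalley's structure theorem.

In general we may assume that $T$ is strictly henselian. Then $f$ is zero on the closed fibre, so it lifts to an affine étale neighbourhood of $0$ in $A$. Hence it is constant.

(b) Uniqueness follows from (a), so extensions of $\iota$ descend along fppf covers of $T$. Any trivialization can be corrected by a constant so that it extends $\iota$. By descent and finite presentation, it suffices to prove the following: if $T$ is strictly henselian with residue field $k$, and $\eta$ is trivial on $\mathbb P^1_k$, then $\eta$ is pulled back from $T$.

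Choose a quasi-separated étale chart $\mathcal U$, a smooth map $V\to\mathcal U$ with $V$ affine, and a point $v\in V(k)$ over $0$. By proper base change, $\eta$ lifts to a map $\mathbb P^1_T\to\mathcal U$ whose closed fibre is the constant map given by $v$. The algebraic space $W=\mathbb P^1_T\times_{\mathcal U}V$ is smooth and finitely presented over $\mathbb P^1_T$. Its closed fibre is a product with $\mathbb P^1_k$, and $v$ gives a section along which the relative tangent bundle is trivial.

Since $H^1(\mathbb P^1_k,\mathcal O)=0$, the Weil restriction of $W$ given by (W) is smooth at this section. So the section extends over $\mathbb P^1_T$. Thus $\eta$ lifts to the affine scheme $V$, and is pulled back from $T$. ∎

### Null extensions

Let $\partial\subset T$ be an effective Cartier divisor. A *null extension* of $\xi\in F(T\setminus\partial)$ is an extension of $\xi$ to an object of $\mathcal G(T)$ together with a trivialization on $\partial$, taken up to isomorphism. Explicitly, let $N(T,\partial)$ be the abelian group
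$$\frac{\{(\eta,\beta,\iota)\in F(T)\times I(T\setminus\partial)\times I(\partial):d\iota=\eta|_\partial\}}{\{(dc,-c,c):c\in I(T)\}}.$$
The class of $(\eta,\beta,\iota)$ is a null extension of $\eta+d\beta$. We write $N_\xi$ for the set of null extensions of $\xi$. Put
$$[\beta]=(0,\beta,0),\qquad \langle\eta\rangle=(\eta,0,0)\ \text{ when }\eta|_\partial=0.$$
If $c\in I(T)$ vanishes on $\partial$, then $[c]=\langle dc\rangle$.

The groupoid of null extensions of $\xi$ satisfies étale descent, is trivial away from $\partial$, and commutes with filtered colimits of rings.

A *pair* $(C,\mu)$ is an $R$-algebra with a nonzerodivisor $\mu$. Maps of pairs preserve $\mu$. We write $N(C)=N(\operatorname{Spec}C,V(\mu))$, and $C^h$ for the henselization along $\mu$. The properties just listed give
$$N_\xi(C)=N_\xi(C^h).\tag{4}$$

Given a pair $(B,\mu)$ and an ideal $J$, put $B_m=B[J/\mu^m]\subset B[1/\mu]$. A map of pairs $B\to C$ with $JC\subset\mu^mC$ factors uniquely through $B_m$. Let $\bar B$ be the image of $B$ in $(B/J)[1/\mu]$. It is a quotient of every $B_m$. Call an element of $N(B_m)$ *normalized* if its image in $N(\bar B)$ is zero.

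**Lemma 3.4 (thin tubes).** *Suppose that $\xi\in F(B[1/\mu])$ vanishes modulo $J$. Then $\xi$ has a normalized null extension over $B_m$ for large $m$. Any two become equal after increasing $m$.*

*Proof.* The union of the $B_m$ is $B+J[1/\mu]$, and its quotient by the ideal $J[1/\mu]$ is $\bar B$. Passing to this union, we may assume that $J=\mu J$. We must then show that $\xi$ has exactly one null extension with zero image in $N(B/J)$.

Write $\mathcal G(B,J)$ for the groupoid of objects over $B$ with a trivialization modulo $J$. The null extensions in question are exactly those obtained from a lift to $\mathcal G(B,J)$ of $(\xi,0)\in\mathcal G(B[1/\mu],J)$, by restricting the trivialization to $B/\mu$. So it suffices to prove that
$$\mathcal G(B,J)\to\mathcal G(B[1/\mu],J)\tag{5}$$
is an equivalence.

Both sides define stacks on the small étale site of $\operatorname{Spec}B$ and commute with filtered colimits. So we may assume that $B$ is strictly henselian and that $\mu$ is a nonunit. Then $B$ is henselian along $J$. So is $B[1/\mu]$, because this property depends only on the nonunital ring $J$ [St, 09XI].

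Lift $0\in\mathcal G(B)$ to $u\in\mathcal U(B)$, for a quasi-separated étale chart $\mathcal U$. Over a ring henselian along $J$, sections of an étale algebraic space are the same as sections modulo $J$ [St, 09ZH]. Hence neither side of (5) changes when $(\mathcal G,0)$ is replaced by $(\mathcal U,u)$. Now apply (F). ∎

## 4. From points to divisors

**Proposition 4.1.** *The second arrow of (3) is an equivalence.*

*Proof.* Let $Y_r\subset X^r\times X^r$ be the closed subscheme defined by the equality of divisors $\sum x_i=\sum y_i$. It contains the graph $\Gamma_\sigma=\{y_i=x_{\sigma(i)}\}$ of each permutation $\sigma$.

*Claim.* After any base change $T\to S$, an element $\xi\in F(Y_r)$ that vanishes on all graphs has a unique trivialization that vanishes on all graphs.

We use induction on $r$, the case $r=1$ being trivial. Put $Y^i=\{y_1=x_i\}\subset Y_r$. These subschemes satisfy the hypothesis of Lemma 3.2. Indeed, choosing $y_2,y_3,\dots$ successively shows that $Y_r$ is finite and flat over the divisor $\sum_i\{y_1=x_i\}$ in $X^{r+1}$. That divisor has strict relative normal crossings. For it, the hypothesis reduces by flat base change to the case of coordinate hyperplanes in affine space, where it is checked on monomials.

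Now $Y^i\cong Y_{r-1}\times X$, and its graphs are the $\Gamma_\sigma$ with $\sigma(1)=i$. By induction there is a unique trivialization $c_i$ on $Y^i$ that vanishes on them. For $i\ne j$ we have $Y^i\cap Y^j\cong Y_{r-1}$. Each graph of this $Y_{r-1}$ lies in a graph of $Y^i$ and in a graph of $Y^j$. So $c_i=c_j$ on the intersection, by uniqueness. Lemma 3.2 proves the claim.

Every effective divisor in $X$ is fppf locally a sum of sections, so $\mathbb Z[X]\to\operatorname{Div}$ is an epimorphism. Its kernel $K$ is associated with the presheaf of expressions $\sum[y_i]-\sum[x_i]$ with $(x,y)\in Y_r$. We apply Lemma 3.1 to the constant sequence $K$. The uniqueness in the claim gives $\operatorname{Hom}(K,A)=0$, which implies (U).

Given $\Phi:\mathbb Z[X]\to F$, the claim provides a trivialization $\kappa_r\in I(Y_r)$ of $\Phi(\sum[y_i]-\sum[x_i])$. By uniqueness, $\kappa_1=0$, and $\kappa_r$ is invariant under permutations of the $x_i$ and of the $y_i$. Applying uniqueness in each factor gives $\kappa_{r+r'}=\kappa_r+\kappa_{r'}$ on $Y_r\times Y_{r'}$. So the $\kappa_r$ define a homomorphism $K\to I$, which proves (E). ∎

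## 5. Divisors near the boundary

Fix a homomorphism $\Phi:\operatorname{Div}\to F$.

For $j=1,2$, let $H_j(C)$ be the set of closed subschemes $Z\subset U_C$ such that $\mathcal O_Z$ is a free $C$-module with basis $t^ab_i$, for $0\le a<j$ and $1\le i\le e$. The functor $H_j$ is an affine scheme, with the coordinates of the elements of $\mathcal O(U)$ in this basis as parameters. By Nakayama's lemma, $H_j(C)$ contains every finite locally free $Z\subset\bar X_C$ that equals $jD$ modulo an ideal in the Jacobson radical of $C$.

Let $(C,\mu)$ be a pair.

* A *collar* is a $Z\in H_1(C)$ on which $t=\mu w$ for a unit $w\in\mathcal O_Z$. The unit $w$ is unique. A collar equals $D$ modulo $\mu$ and lies in $X$ over $C[1/\mu]$. In particular it is a relative effective Cartier divisor.
* A relative effective Cartier divisor $Z\subset\bar X_C$ is *admissible* if it lies in $X$ over $C[1/\mu]$, and over $C^h$ it has the form $Z^\flat+Z^\sharp$ with $Z^\flat$ a collar and $Z^\sharp\in\operatorname{Div}^+(C^h)$. The two summands are disjoint and uniquely determined.
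* Admissible divisors $Z,Z'$ are *$m$-close* if $Z^\flat\equiv Z'^\flat\pmod{\mu^m}$ and $Z^\sharp\equiv Z'^\sharp\pmod\mu$.

There is a universal pair carrying any given number of collars. To construct it, take the coordinate ring of the affine scheme of all data $(\mu,Z,w,Z',w',\dots)$ and divide by its $\mu$-power torsion.

**Lemma 5.1.** *There are an integer $m_0\ge2$ and null extensions $\delta(Z,Z')$ of $\Phi(Z'-Z)$, defined for all $m_0$-close $Z,Z'$ and compatible with maps of pairs, such that:*

(a) *$\delta(Z,Z)=0$ and $\delta(Z,Z')+\delta(Z',Z'')=\delta(Z,Z'')$;*

(b) *if $E,E'\in\operatorname{Div}^+(C)$ agree modulo $\mu$, then*
$$\delta(Z+E,Z'+E')=\delta(Z,Z')+\langle\Phi(E'-E)\rangle.$$

*Proof.* Apply Lemma 3.4 to the universal pair with two collars, taking $J$ to be the ideal of the locus $Z=Z'$ and $\xi=\Phi(Z'-Z)$. Pulling back a normalized null extension defines $\delta$ for all sufficiently congruent collars, and $\delta(Z,Z)=0$.

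Next take the universal pair with three collars and the ideal of $Z=Z'=Z''$. Both sides of the cocycle identity are normalized null extensions of $\Phi(Z''-Z)$. By Lemma 3.4, they agree for collars congruent modulo a sufficiently high power $\mu^{m_0}$.

For admissible divisors, use (4) to define
$$\delta(Z,Z')=\delta(Z^\flat,Z'^\flat)+\langle\Phi(Z'^\sharp-Z^\sharp)\rangle.$$
Properties (a) and (b) follow. ∎

We also need to let two collars reach the boundary together. For a ring $C$ with nonzerodivisors $\mu_1,\mu_2$, put $\mu=\mu_1\mu_2$. We call the pairs $(C[1/\mu_2],\mu_1)$ and $(C[1/\mu_1],\mu_2)$ the first and second *edges*.

**Lemma 5.2.** *There is $m\ge m_0$ with the following property. Let $Z_i$ be a collar over $(C,\mu_i)$ for $i=1,2$, and suppose that $Z=Z_1+Z_2$ lies in $H_2(C)$. Let $Z'\in H_2(C)$ satisfy*
$$\mu\in t\,\mathcal O_{Z'},\qquad Z'\equiv Z\pmod{\mu^m}.$$
*Then $Z,Z'$ are admissible and $m$-close on both edges. Moreover, $\Phi(Z'-Z)$ has a null extension over $(C,\mu)$ that restricts to $\delta(Z,Z')$ on both edges.*

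*Proof.* The first assertion holds for any $m\ge2$. Both divisors lie in $X$ over $C[1/\mu]$. Over the henselization of the first edge, $Z_2\subset X$ and $Z=Z_1\sqcup Z_2$. Lifting idempotents gives $Z'=Z_1'\sqcup Z_2'$ with $Z_i'\equiv Z_i\pmod{\mu_1^m}$. Thus $Z_2'\subset X$, and $Z_1'$ is a collar because $m\ge2$. The second edge is symmetric.

The data $(\mu_1,\mu_2,Z_1,w_1,Z_2,w_2,Z',v)$, with $tv=\mu$ in $\mathcal O_{Z'}$ and no congruence imposed, form an affine scheme. Here the condition $Z_1+Z_2\in H_2$ is the invertibility of a determinant. Let $B$ be its coordinate ring modulo $\mu$-power torsion, and let $J$ be the ideal of $Z=Z'$.

By Lemma 3.4, $\Phi(Z'-Z)$ has a normalized null extension $\epsilon$ over some $B_m$ with $m\ge m_0$. The formation of $B_m$ and $\bar B$ commutes with inverting $\mu_1$ or $\mu_2$. On each edge, both $\epsilon$ and $\delta(Z,Z')$ are normalized. By Lemma 3.4 they agree after increasing $m$. Now pull back to $C$. ∎

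## 6. Pencils and the proof of Theorem A

A *pencil of level $n\ge1$* over an affine scheme $T$ is a triple $(s,s';z)$ of sections of a line bundle on $\bar X_T$, where $s,s'$ have order $0$ and agree on $nD$, and $z$ has order $1$. Let $\lambda$ be the coordinate on $\mathbb P^1_T$, and put $\mu=1/\lambda$. The pencil defines relative divisors over $\mathbb P^1_T$:
$$Z=\operatorname{div}(s+\lambda z)=\operatorname{div}(\mu s+z),\qquad Z'=\operatorname{div}(s'+\lambda z)=\operatorname{div}(\mu s'+z).$$
Over $\mathbb A^1_T=\{\lambda\ne\infty\}$ they lie in $X$, and $Z'-Z\in K_n(\mathbb A^1_T)$.

**Lemma 6.1.** *Over the pair $(\mathcal O(T)[\mu],\mu)$, the divisors $Z,Z'$ are admissible and $n$-close.*

*Proof.* Modulo $\mu$, both equal $\operatorname{div}z=D\sqcup E$ with $E\subset X_T$. This decomposition lifts over the henselization. On $Z^\flat$ we have $z=-\mu s$, so $t$ is $\mu$ times a unit. The same holds on $Z'^\flat$.

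On $Z^\flat$, the section $\mu s'+z=\mu(s'-s)$ is divisible by $t^n$, hence by $\mu^n$. So $Z^\flat\subset Z'^\flat$ modulo $\mu^n$. Equality follows because the degrees agree. ∎

### 6.1. The trivialization attached to a pencil

Keep $\Phi$ as in §5, take $m$ from Lemma 5.2, and put $n=2m$. For a pencil of level $n$, gluing $\delta(Z,Z')$ to $\Phi(Z'-Z)\in F(\mathbb A^1_T)$ gives a null extension
$$\delta(s,s';z)\in N(\mathbb P^1_T,\infty).$$
By Lemma 3.3(a),
$$I(\mathbb A^1_T)\to N(\mathbb P^1_T,\infty),\quad\beta\mapsto[\beta],\quad\text{is injective.}\tag{6}$$
A class $(\eta,\beta,\iota)$ lies in the image exactly when $\iota$ extends to a trivialization of $\eta$.

**Lemma 6.2.** *We have $\delta(s,s';z)=[\beta]$ for a unique $\beta$.*

*Proof.* By Lemma 3.3(b), we may assume that $T$ is the spectrum of an algebraically closed field. Let $V$ be the affine space of sections that agree with $s$ on $nD$. Write $s_1\sim s_2$ if $\delta(s_1,s_2;z)$ lies in the image of (6). This is an equivalence relation on the closed points of $V$, by Lemma 5.1(a). Its classes are open, by Lemma 3.3(b). Since $V$ is connected, there is only one class. ∎

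Define $\tau(s,s';z)=\beta|_{\lambda=0}\in I(T)$. It is a trivialization of $\Phi(\operatorname{div}s'-\operatorname{div}s)$, compatible with base change. Lemma 5.1 gives
$$\tau(s,s';z)+\tau(s',s'';z)=\tau(s,s'';z),\qquad \tau(rs,rs';rz)=\tau(s,s';z),\tag{7}$$
where $r$ is any section of order $0$ of a line bundle.

**Proposition 6.3.** *The element $\tau(s,s';z)$ does not depend on $z$.*

*Proof.* Let $z_1,z_2$ be two choices. The difference of the two trivializations lies in $A(T)$, so we may assume that $T$ is henselian local.

*Step 1: a two-parameter family.* Over $\mathbb A^2_T$ consider the sections
$$\Sigma=(s+\lambda_1z_1)(s+\lambda_2z_2),\qquad\Sigma'=\Sigma+s(s'-s),$$
and put $\xi=\Phi(\operatorname{div}\Sigma'-\operatorname{div}\Sigma)$. In either variable, with the other as a parameter, these sections come from a pencil of level $n$. We therefore get null extensions of $\xi$ over $\mathbb P^1\times\mathbb A^1$ and over $\mathbb A^1\times\mathbb P^1$. On the two coordinate axes the pencils are $(s^2,ss';sz_1)$ and $(s^2,ss';sz_2)$. In Steps 2 and 3 we extend these null extensions over the corner $(\infty,\infty)$.

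*Step 2: a factorization at the corner.* Put $\mu_i=1/\lambda_i$ and $\mu=\mu_1\mu_2$. Let $C$ be the henselization of $\mathcal O(T)[\mu_1,\mu_2]$ at the closed point of the corner. Let $\Lambda$ be the semilocal ring of $\bar X_C$ at the points of $D$ in the closed fibre.

Suppose that $f\in\Lambda$ is a unit times $t^j$ on the closed fibre, with $j=1$ or $2$. Then $V(f)=\operatorname{Spec}\Lambda/f$ belongs to $H_j(C)$. Indeed, it is flat by the fibre criterion, and finite because $C$ is henselian [EGA, 11.3.8, 18.5.11].

Put $g_i=z_i/s\in t\Lambda^\times$ and $f_i=\mu_i+g_i$. Since $s'/s-1\in t^{2m}\Lambda$, we have
$$\mu\Sigma/s^2=f_1f_2,\qquad f':=\mu\Sigma'/s^2=f_1f_2+a(g_1g_2)^m$$
for some $a\in\mu\Lambda$. Put $Z_i=V(f_i)$ and $Z'=V(f')$. Then
$$Y:=\operatorname{div}(\mu\Sigma)=Z_1+Z_2+E,\qquad Y':=\operatorname{div}(\mu\Sigma')=Z'+E',$$
where $E,E'\in\operatorname{Div}^+(C)$ agree modulo $\mu$.

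Write $g_i^m=f_iq_i+r_i$ with $r_i=(-\mu_i)^m$, and set
$$u=1+aq_1q_2\in\Lambda^\times,\qquad f_1'=uf_1+aq_2r_1,\qquad f_2'=uf_2+aq_1r_2.$$
Expanding gives
$$uf'=f_1'f_2'+a\mu^m.$$
Put $Z_i'=V(f_i')$. Both $Z_i$ and $Z_i'$ are collars over $(C,\mu_i)$, and
$$Z_i'\equiv Z_i\pmod{\mu\mu_i^m},\qquad Z'\equiv Z_1'+Z_2'\pmod{\mu^m}.$$
Also $f'\equiv\mu\pmod t$, so $\mu\in t\,\mathcal O_{Z'}$.

*Step 3: extension over the corner.* Lemma 5.2 gives a null extension $\epsilon_0$ over $(C,\mu)$ that restricts to $\delta(Z_1'+Z_2',Z')$ on both edges.

Represent $\delta(Z_1,Z_1')$ over $(C,\mu_1)$ by $(\eta,\beta,\iota)$. Its restriction to the pair $(C/\mu_2,\mu_1)$ is zero, since $Z_1=Z_1'$ there. So $\eta$ has a trivialization over $C/\mu_2$ that equals $\iota$ modulo $\mu_1$ and equals $-\beta$ after inverting $\mu_1$. By Lemma 3.2, it glues with $\iota$ to a trivialization over $C/\mu$. We obtain a null extension $\epsilon_1$ over $(C,\mu)$. It restricts to $\delta(Z_1,Z_1')$ on the first edge and to $\langle\Phi(Z_1'-Z_1)\rangle$ on the second. Define $\epsilon_2$ symmetrically.

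On the first edge, apply Lemma 5.1 to the three $m$-close divisors $Y$, $Z_1'+Z_2'+E$ and $Y'$. This gives
$$\delta(Y,Y')=\delta(Z_1,Z_1')+\langle\Phi(Z_2'-Z_2)\rangle+\delta(Z_1'+Z_2',Z')+\langle\Phi(E'-E)\rangle.$$
The symmetric formula holds on the second edge. Hence
$$\epsilon_0+\epsilon_1+\epsilon_2+\langle\Phi(E'-E)\rangle$$
is a null extension of $\xi$ over $(C,\mu)$ that agrees on both edges with those of Step 1.

By finite presentation, this extension and the two identifications spread to an étale neighbourhood of the corner that is an isomorphism over the corner. Étale descent now gives a null extension $(\eta,\beta,\iota)$ of $\xi$ on $(\mathbb P^1\times\mathbb P^1)_T$, with boundary $(\infty\times\mathbb P^1)+(\mathbb P^1\times\infty)$, which extends those of Step 1.

*Step 4: comparison.* The object $\eta$ is trivial on every geometric fibre $\mathbb P^1\times\{\lambda_2\}$. For finite $\lambda_2$ this is Lemma 6.2, and for $\lambda_2=\infty$ it is given by $\iota$. By Lemma 3.3(b), $\eta$ has a global trivialization $c$ that equals $\iota$ on $\infty\times\mathbb P^1$.

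On $\mathbb P^1\times\infty$, the section $c-\iota$ of $A$ vanishes at the corner, so it vanishes by Lemma 3.3(a). Therefore the null extension equals $[\beta+c]$ on both $\mathbb P^1\times0$ and $0\times\mathbb P^1$. By (7),
$$\tau(s,s';z_1)=(\beta+c)(0,0)=\tau(s,s';z_2).\qquad∎$$

### 6.2. Condition (E)

Let $s,s'$ be as in (2). Choose a section $r$ of order $0$ and a section $z$ such that $(rs,rs';z)$ is a pencil. For instance, take $r=s_0$ and $z=z_0s$. By (7) and Proposition 6.3, the element $\tau(rs,rs';z)$ is independent of $r$ and $z$.

The divisors $E=\operatorname{div}s$ and $E'=\operatorname{div}s'$ determine the line bundle with its two sections up to unique isomorphism, because $P_n$ is a sheaf. So we may denote this element by $\tau(E,E')$. By (7), for $E_0\in\operatorname{Div}^+(T)$,
$$\tau(E+E_0,E'+E_0)=\tau(E,E'),\qquad\tau(E,E')+\tau(E',E'')=\tau(E,E'').$$
The first identity shows that $\tau(E,E')$ depends only on $E'-E$. The two together show that it is additive in $E'-E$. Sheafifying gives a homomorphism $\tau:K_n\to I$ with $d\tau=\Phi|_{K_n}$. This is (E).

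### 6.3. Condition (U)

Now let $n\ge1$ be arbitrary. Let $\gamma:\operatorname{Div}\to I$ be a homomorphism such that $\Phi=d\gamma$ kills $K_n$. Write $\Phi=\Psi\circ\mathrm{cl}$ with $\Psi:P_n\to F$.

Let $Z,Z'$ be collars over a pair $(C,\mu)$ that are congruent modulo $\mu^m$, with $m>n$. Near a point of $D$ where $\mu=0$, choose local equations $f$ and $f'=f+\mu^mv$ for them. Since $\mu\in(f,t)$, we can write $\mu^n=fy$ on $nD$. Thus
$$f'/f=1+\mu^{m-n}vy\quad\text{on }nD_{C[1/\mu]}.$$
So the canonical trivialization of $\mathcal O(Z'-Z)$ on $nD_{C[1/\mu]}$ extends uniquely to $nD_C$. This defines $p(Z,Z')\in P_n(C)$, compatibly with maps of pairs. It extends $\mathrm{cl}(Z'-Z)$, vanishes modulo $\mu$, and is zero when $Z=Z'$.

For the universal collars congruent modulo $\mu^m$, both $[\gamma(Z'-Z)]$ and $\langle\Psi(p(Z,Z'))\rangle$ are normalized null extensions of $\Phi(Z'-Z)$. By Lemma 3.4, we can increase $m$ so that
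$$[\gamma(Z'-Z)]=\langle\Psi(p(Z,Z'))\rangle\tag{8}$$
for all collars congruent modulo $\mu^m$.

Now let $Z,Z'$ come from a pencil $(s,s';z)$ of level $m$. Over the henselization at $\infty$, Lemma 6.1 and (8) give
$$[\gamma(Z'-Z)]=\big\langle\Psi\big(p(Z^\flat,Z'^\flat)+\mathrm{cl}(Z'^\sharp-Z^\sharp)\big)\big\rangle.$$
The argument of $\Psi$ is zero. Indeed, $Z$ and $Z'$ are divisors of sections of the same line bundle, which trivializes $\mathcal O(Z'-Z)$. This trivialization agrees with the given one on $nD$, since $(\mu s'+z)/(\mu s+z)=1$ there after inverting $\mu$.

By (4) and (6), $\gamma(Z'-Z)=0$ on $\mathbb A^1_T$. Setting $\lambda=0$ gives $\gamma(\operatorname{div}s'-\operatorname{div}s)=0$. Every difference (2) of level $m$ arises from a pencil, after multiplication by $s_0$. Hence $\gamma$ kills $K_m$. This is (U).

By Lemma 3.1, the first arrow of (3) is an equivalence. Together with Proposition 4.1 and §2, this proves **Theorem A**. ∎

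## 7. Duality

**Proof of Corollary B.** For (1) and (2), apply Theorem A to $BG$ and to $B\mathbb G_m$. For (3), let $\mathcal H$ be any group stack. By (2),
$$\underline{\mathrm{Hom}}(P,\mathcal H^\vee)=\underline{\mathrm{Hom}}(\mathcal H,P^\vee)\simeq\underline{\mathrm{Hom}}\big(\mathcal H,\underline{\mathrm{Map}}(X,B\mathbb G_m)\big)=\underline{\mathrm{Map}}(X,\mathcal H^\vee).$$
Take $\mathcal H=\mathcal G^\vee$. ∎

**Proof of Theorem C.** Let $k$ be the ground field. Put $Q=\underline{\mathrm{Map}}(X,B\mathbb G_m)\simeq P^\vee$, and let $Q^e\subset Q$ be the full substack of extendable bundles. It suffices to show that the biduality map $P\to Q^\vee$ is an equivalence, since the dual of a 1-reflexive stack is 1-reflexive.

The map $\bar X\to Q^e$, $y\mapsto\mathcal O(y)|_X$, is canonically trivial on each $nD$. Pullback along it defines $\rho:(Q^e)^\vee\to P$. The composite
$$P\longrightarrow Q^\vee\xrightarrow{\ \mathrm{res}\ }(Q^e)^\vee\xrightarrow{\ \rho\ }P$$
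sends $\mathrm{AJ}(x)$ to the line bundle $y\mapsto x^*\mathcal O(y)$ with its section $1$. This is $\mathrm{AJ}(x)$, by symmetry of the diagonal. Each $P_n$ is a coefficient stack, being affine and finitely presented over the Picard stack $\operatorname{Pic}(\bar X)$. Theorem A for the targets $P_n$, followed by passage to the limit, shows that the composite is the identity. So it suffices to prove that $\rho$ and $\mathrm{res}$ are fully faithful, that is, that their fibres over zero are trivial.

*The map $\rho$.* Let $\mathrm{Gr}$ be the sheaf of line bundles on $\bar X$ trivialized on $X$. There is an exact triangle $\mathrm{Gr}\to\operatorname{Pic}(\bar X)\to Q^e$. Theorem A with empty boundary gives $\operatorname{Pic}(\bar X)^\vee\simeq\operatorname{Pic}(\bar X)$. So the fibre of $\rho$ is the sheaf of characters of $\mathrm{Gr}$ that are trivial on the images of all the $nD$.

A section of $\mathrm{Gr}$ is locally a difference of effective divisors contained in some $nD$. Each of these is fppf locally a sum of sections of $nD$, because $\bar X$ is smooth. Hence the fibre is trivial.

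*The map $\mathrm{res}$.* We may assume that $X$ is affine, since otherwise $Q^e=Q$. We need two facts about a finitely generated $k$-algebra $B$.

(i) *If $B_{\rm red}$ is normal, then $Q^e(B)=Q(B)$.* A line bundle on $X_{B_{\rm red}}$ extends to a reflexive sheaf on $\bar X_{B_{\rm red}}$ that is invertible at the generic point of every fibre. By the Ramanujam–Samuel theorem [EGA, 21.14.1], this sheaf is invertible. It lifts to $\bar X_B$, since the obstructions lie in $H^2$ of a curve. The lift extends the original bundle because $X_B$ is affine.

(ii) *There is a finite injective map $B\to B'$ with $B'_{\rm red}$ normal.* Write the normalization of $B_{\rm red}$ as $B[y]/\mathfrak a$, with finitely many variables $y$, and put $B'=B[y]/\mathfrak a^j$. For each associated prime $\mathfrak p$ of $B$, choose a prime $\mathfrak q\supset\mathfrak a$ over $\mathfrak p$. The socle of $B_{\mathfrak p}$ has finite length and injects into $B[y]_{\mathfrak q}$. By Krull's intersection theorem, it injects into $B[y]_{\mathfrak q}/\mathfrak a^j$ for large $j$. For such $j$, the kernel of $B\to B'$ has no associated prime, so it is zero.

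Let $C$ be a $k$-algebra, and let $\chi:Q_C\to B\mathbb G_m$ be a homomorphism with a trivialization $\theta_0$ on $Q^e_C$. We must extend $\theta_0$ uniquely to $Q_C$.

For $L\in Q(B)$, the invertible $B\otimes_kC$-module $\chi(L)$ is a projective $B$-module. Take $B'$ as in (ii). By (i), $\theta_0$ gives a generator $\theta$ of $\chi(L)\otimes_BB'$. It also gives compatible generators of $\chi(L)/\mathfrak m^j\chi(L)$, for all maximal ideals $\mathfrak m\subset B$ and all $j$. So the image of $\theta$ in $\chi(L)\otimes_B(B'/B)$ vanishes modulo every $\mathfrak m^j$. This image is zero by Krull's theorem, as $\chi(L)$ is projective and $B'/B$ is finite. Thus $\theta$ is a generator of $\chi(L)$.

By the Artin–Rees lemma, $\theta$ agrees with $\theta_0$ on every Artinian quotient of $B$, and this property characterizes $\theta$. It follows that $\theta$ is functorial in $B$ and $L$, is multiplicative in $L$, and is the unique such extension of $\theta_0$. Since $Q$ and $Q^e$ commute with filtered colimits, this defines the required extension on all $C$-algebras. ∎
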